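\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\prt}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vt}{\vartheta}

\title[Pinned billiard balls]{A superexponential lower bound on the number\\ of collisions of pinned billiard balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

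\begin{abstract}
Pinned balls keep their positions but carry pseudo-velocities, which change by the law of elastic collision when touching pairs are selected in an exogenous order. We show that in every sufficiently large fixed dimension, $n$ non-overlapping pinned balls of equal masses and radii can undergo $(\log n)^{cn}$ collisions. Hence the known upper bound $n^{Cn}$ cannot be replaced by $C^n$. The proof combines a way of making foldings imitate rigid contacts with a cancellation across scales of the kind found in the theory of orthogonal series.
\end{abstract}

\maketitle

\section{Introduction}

Burdzy and Duarte \cite{BD22} proved that $n$ pinned billiard balls in $\R^d$ collide at most $n^{C_dn}$ times. The best known examples \cite{BI21,Qiu26} have exponentially many collisions. This leaves open whether the maximal number of collisions in a fixed dimension is exponential in $n$. Our main result, Theorem \ref{main}, shows that it is not: if $d$ exceeds an absolute constant, the maximum is at least $(\log n)^{cn}$.

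\subsection{Pinned balls}
The model was introduced in \cite{ABD23}. Identical balls with disjoint interiors occupy fixed positions, and each has a pseudo-velocity. Touching pairs are selected one after another. If the selected balls are approaching each other, their pseudo-velocities change as in an elastic collision. Otherwise nothing happens. The model isolates the behavior of moving balls in a very tight cluster, which is where very large numbers of collisions arise \cite{BD20}.

\subsection{Foldings and the idea of the proof}
As in \cite{BD19,BI21}, we use a hierarchy of velocity scales. The configuration contains a sequence of order $n$ \emph{sites} of bounded size. A site that behaves as if it were squeezed between masses of size $M^2$ can restart the next site $M^{1/6}$ times, at a smaller scale. We need $M\to\infty$ with only a bounded number of balls per site.

The sites therefore share their masses. These are long rows of balls, of all dyadic lengths, each pushed from the left by some sites and from the right by others. The forces that a site can exert add up over the $\log n$ scales, while its effects on other sites nearly cancel. This is modeled on the examples which show that the Rademacher--Menshov inequality needs a logarithmic factor \cite{Men23,KS89}. It allows $M$ to be a power of $\log n$.

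A row of balls is not a rigid body, and most of the work goes into making it act as one. Collisions are foldings of the velocity space. If a system of contacts is compressed by very small impulses, and is folded completely after each of them, its relative velocities stay small (Lemma \ref{cool}). The rest of the configuration breaks impulses into small ones and ensures that every contact is compressed.

\subsection{Hard ball collisions---historical review}
Vaserstein \cite{Vas79} showed that finitely many moving balls collide finitely often. The first uniform bound, $(32n^{3/2})^{n^2}$ for identical balls, is due to Burago, Ferleger and Kononenko \cite{BFK98}. Burdzy \cite{Bur22} lowered it to $n^{C_dn}$. In the other direction, Burdzy and Duarte \cite{BD19} found examples with more than $n^3/27$ collisions. Burago and Ivanov \cite{BI21} obtained $2^{\lfloor n/2\rfloor}$ collisions for $d\ge3$, and Qiu \cite{Qiu26} did the same for $d=2$. For pinned balls, a bound depending on the configuration was given in \cite{ABD23} and a uniform one in \cite{BD22}.

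\subsection{Organization of the paper}
Section \ref{notdef} states the theorem and Section \ref{fold} collects facts about foldings. The configuration is built in Section \ref{conf}. Section \ref{stat} determines how it would react to a force if its contacts were rigid. Section \ref{dyn} constructs the sequence of collisions and proves the theorem. Sections \ref{mov} and \ref{comp} discuss moving balls and earlier results.

\section{Notation, definitions and the main result}\label{notdef}

The balls have diameter $1$ and centers $x_1,\dots,x_n\in\R^d$, with $|x_i-x_j|\ge1$ for $i\ne j$. An \emph{edge} is a pair $e=(i,j)$ with $|x_i-x_j|=1$. Let $h_e\in\R^{nd}$ have $i$-th component $x_i-x_j$, $j$-th component $x_j-x_i$, and no other non-zero components. For a field of pseudo-velocities $v\in\R^{nd}$, the \emph{opening} of $e$ is $\prt_ev=\la h_e,v\ra$. Selecting $e$ replaces $v$ by
\[
\calT_e(v)=v+\mu h_e,\qquad \mu=\max(0,-\prt_ev).
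\]
If $\mu>0$, the two balls exchange their velocity components along the line of centers. We then speak of a \emph{collision} with \emph{impulse} $\mu$.

Let $\calN(n,d)$ be the supremum of the number of collisions over all configurations, initial pseudo-velocities and sequences of edges. The main theorem of \cite{BD22} implies that
\begin{equation}\label{upper}
\calN(n,d)\le n^{C_dn}\qquad(n\ge3).
\end{equation}
We will use only the finiteness of $\calN(n,d)$.

\begin{theorem}\label{main}
There exist $d_0$, $n_0$ and $c>0$ such that for all $d\ge d_0$ and $n\ge n_0$,
\[
\calN(n,d)\ge(\log n)^{cn}.
\]
\end{theorem}

The proof is completed at the end of Section \ref{dyn}.

\section{Foldings}\label{fold}

For a set $U$ of edges, let $P_U$ be the orthogonal projection onto the span of $\{h_e:e\in U\}$. We call $|P_Uv|$ the \emph{heat} of $U$. The set $U$ is \emph{relaxed} if $\prt_ev\ge0$ on $U$, and $v$ is a \emph{flex} of $U$ if $\prt_ev=0$ on $U$. To \emph{relax} $U$ is to perform collisions in $U$ until none is possible. This terminates by \eqref{upper}.

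The map $\calT_e$ is a folding: it fixes a half-space and reflects the complement. Hence:
\begin{itemize}
\item[(F1)] A collision in $U$ preserves $|P_Uv|$ and $v-P_Uv$.
\item[(F2)] It does not increase the distance from $v$ to any $v^*$ for which $U$ is relaxed.
\end{itemize}
Property (F2) is the monotonicity used by Motzkin and Schoenberg \cite{MS54}.

We borrow some language from rigidity theory. A \emph{stress} is a function $\lambda$ on edges, positive values meaning compression. Its net force is $\sum\lambda_eh_e$. The net force of a stress on $U$ is orthogonal to every flex of $U$; this is the principle of \emph{virtual work}. The \emph{response} of $U$ to a force $f$ is the flex
\[
u=f-P_Uf=f+\sum_{e\in U}\lambda_eh_e .
\]
Note that $\la f,P_Uv\ra=-\sum\lambda_e\prt_ev$. So if $\lambda>0$ and $U$ is relaxed, a small multiple of $f$ lowers the heat. We will use this in the following form.

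\begin{lemma}\label{cool}
Let $0<\gamma\le1$, $b\ge0$, $|f|\le\mu$ and $\la f,w\ra\le-\gamma\mu(|w|-b)$. Then
\[
|w+f|\le\max\bigl(|w|-\gamma\mu/4,\ 2b+3\mu/\gamma\bigr).
\]
\end{lemma}

\begin{proof}
If $|w|\ge2b+2\mu/\gamma$ then $|w+f|^2\le|w|^2-\gamma\mu|w|+\mu^2\le|w|^2-\gamma\mu|w|/2$. Otherwise use the triangle inequality.
\end{proof}

\section{The configuration}\label{conf}

\subsection{Conventions}
We fix, in this order, a small $\eps>0$, large integers $d$ and $L_0$, a small $c_1>0$ and a large integer $k$. Then $n$ is taken large. The letters $c,C$ and the symbols $O,\asymp$ refer to constants independent of $n$. The configuration lies in $\R^{d+2}$; the last two coordinates are used only in Section \ref{bars}. Only the edges that we describe will be used. Put
\[
J=\lceil\log n\rceil,\qquad M=J^{1/4},
\]
and let $B$ be the power of $2$ in $[J^{12},2J^{12})$.

A \emph{wire} is a straight row of touching balls. In a flex, all its balls have the same velocity component along it; we call this the velocity of the wire. An \emph{outlet} is a pair of wires whose free ends point in opposite directions $\omega$ and $-\omega$. A \emph{block} is a configuration with a list of outlets.

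We start from one site and proceed in \emph{stages}. A stage takes $g\ge1$ translates of the current block and attaches a \emph{cell} to each family of $g$ corresponding outlets. These become the \emph{inlets} of the cell, and the cell has new outlets. A site also counts as a cell. Two cells are \emph{adjacent} if an outlet of one is an inlet of the other.

The \emph{size} $L$ of a block is $L_0$ times its number of sites. In a stage producing a block of size $L$ we write
\[
D=\lceil L^\eps\rceil,\qquad \eta=L^{-\sqrt\eps/2}.
\]
The letter $K$ denotes any quantity bounded by $L^{O(\eps)}$, with an absolute implied constant. Thus $K\eta$ is small. Constants that depend only on $\eps$ and $d$ are absorbed in $K$.

\subsection{Devices}
Cells are made of the devices below. Each has a \emph{standard stress}, which is positive and turns a force on an incoming wire into forces along the outgoing wires. All wires of a device have at least $D^3$ edges. Except for links and grids, what is attached at the second end of an outlet is the image under $x\mapsto-x$, translated, of what is attached at the first. So outgoing wires again pair into outlets. \emph{Fresh} vectors are unit vectors orthogonal to $\omega$, and to the vector $\tau$ or $q$ where one occurs. They will be chosen in Lemma \ref{pack}.

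\smallskip
\emph{Site.} Take two concentric regular hexagons with parallel sides, made of $D^3$ and $2D^3$ edges. In each side lift one ball near the middle out of the plane, always by the same small height. This shortens all sides equally, so corresponding corners remain at distance $D^3$. Six radial wires start at the inner corners, pass through the outer ones, and form three outlets.

\emph{Mark} one horizontal edge $e_a$ in each hexagon $a$. The standard stress of $a$ is $1$ on its horizontal edges and on the radial wires from its corners outward. It leaves a vertical force $\zeta_a/M$ on the lifted balls and their neighbors. We choose the height so that $|\zeta_a|=1$.

\smallskip
\emph{Fork.} Three branches leave an end in the directions $\cos70^\circ\,\omega+\sin70^\circ\,\nu_j$, where $\nu_1,\nu_2,\nu_3$ are fresh and have sum zero. An \emph{absorber of length $\ell$} is a fork whose branches have $\ell$ edges and end freely. Drops and lenses are always attached through a fork. Each branch carries one copy, in the plane spanned by the branch and a further fresh vector, and is a hundred times longer than the copy is wide.

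\smallskip
\emph{Drop and rings.} Take $W$ consecutive vertices of a regular polygonal arc with turning angle $\alpha$, where $250^\circ<W\alpha<290^\circ$. Prolong the two extreme sides until they meet at the end of the incoming wire, and adjust $\alpha$ so that their length is an integer. Start a radial \emph{spoke} at each of the $W$ vertices. This is a \emph{drop}. Each spoke carries a force $\asymp1/W$.

A \emph{ring} is a zigzag resting on the ends of the spokes. Consecutive ends are joined by two wires of equal length, which meet at an outer vertex and make an angle $\psi\in[\theta/2,\theta]$ with the chord. Here $\theta\ge20/W$; such wires exist if the spokes are long enough. At the two extreme spokes the zigzag continues by one more wire, a \emph{loose end}. New radial spokes start at the outer vertices, and another ring may rest on them. A ring multiplies the force in a spoke by $\sin\psi/\sin(\psi-\alpha/2)=1+O(1/(\theta W))$. Its loose ends carry $\asymp1/\theta$ times the force in a spoke.

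\smallskip
\emph{Filter.} Let $Y=\lceil\eta^{-2}\rceil$. A \emph{kite} is a convex polygon, symmetric about the incoming wire. Its front consists of $2Y+1$ sides of length $4YD^3$, with axial components $jD^3$, $j=Y,\dots,-Y$. Two rear sides of integer length join the ends of the front to the incoming wire, at an angle between $33^\circ$ and $37^\circ$ with the axis. From each end of the front a wire leaves perpendicularly to the axis. These two side wires form an outlet.

A \emph{lens} consists of a kite, its mirror image further along the axis, and $2Y$ parallel wires joining the interior vertices of the two fronts. The $j$-th of these wires has $n_j\in[R,2R]$ balls and carries a fraction $w_j\asymp1/Y$ of the force. Here $R$ is the least integer exceeding both $L^{1/4}$ and the diameter of the set of free ends. We will always have $R\le KL^{1/4}$.

The outgoing wires of two opposite lenses, with ends $x_\pm$ and directions $\pm\omega$, are joined by a \emph{link}. Let $t=1000R$ and $q=x_--x_++D^3\omega$. Take orthogonal fresh $\nu_1,\nu_2$ and unit vectors $u_\pm=\pm\rho\nu_1+q/(2t)$. The link is the polygonal path with sides
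\[
2tu_+,\quad t\nu_2,\quad 5tu_-,\quad -D^3\omega,\quad -tu_+,\quad -t\nu_2,\quad -4tu_- .
\]
It leads from $x_+$ to $x_-$ and carries a constant stress. At each of its eight vertices, including $x_\pm$, a spoke of length $D^3$ takes the resulting force. The $j$-th and $(j+4)$-th spokes are opposite and form an outlet.

A \emph{filter} consists of the lenses attached to an outlet and their links. Let
\[
m=\Bigl(\sum_jw_j^2/n_j\Bigr)^{-1}\asymp YR .
\]
For two opposite lenses let $\chi_\pm$ be the fields with velocity $mw_j/n_j$ on their $j$-th parallel wires, and put $\chi=\chi_+-\chi_-$. If a unit force enters only one of the two lenses, we let both mirror kites and the link carry the force $1/2$, and interpolate linearly along the parallel wires. This leaves the net force $\pm\chi/(2m)$.

\smallskip
\emph{Grids.} When $g>1$ the blocks are translated by $0,\tau,\dots,(g-1)\tau$, where $|\tau|=10D^3$. Attach the same fork to all translates of an end. A branch direction $\omega'$ satisfies $|\la\omega',\tau\ra|\le0.35|\tau|$. Take a unit vector $\nu'\perp\omega'$ with $\la\nu',\tau\ra=0.7|\tau|$, whose part orthogonal to $\omega'$ and $\tau$ has a fresh direction. Split the branch into two wires in the plane of $\omega'$ and $\nu'$, making angles $60^\circ$ and $120^\circ$ with $\tau$. They deviate from $\omega'$ on opposite sides by $13^\circ$ to $73^\circ$ and are at least $79^\circ$ apart. Make each of these two generations of wires a hundred times longer than the extent of the grids and collectors that follow, and the first a hundred times longer than the second. We count them as part of the preceding cell. Thus a new cell is entered by two opposite bundles of $g$ parallel wires.

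Let $\omega$ be the direction of such a bundle. Tilt one edge in each wire to the direction $\cos\beta\,\omega+\sin\beta\,\nu$, with $\nu$ fresh and $\beta$ small. After the tilted edges, the balls lie in a triangular lattice spanned by unit vectors $f_1,f_2$ with $f_1+f_2=\omega$. In coordinates with respect to $|\tau|f_1,|\tau|f_2$, the wires lie on consecutive lines $\xi_1-\xi_2=j$. A \emph{grid} ends each wire at a chosen point. Wires run through the chosen points in the directions $f_1$ and $f_2$, each starting at the rearmost chosen point on its line. Crossing wires share a ball. A unit incoming force passes as a unit force to both wires through its point. For the opposite bundle we use a translate of the same points and reverse all directions. There are two cases.

In a \emph{merge}, $g=b^{2^{p_0}}$, where $p_0$ is the least integer with $2^{-p_0}\le\eps^2$. If the previous size is $L'$, we choose $b$ so that $L'^\eps\le g\le2L'^\eps$. The points are $(i\sqrt g,-i')$ with $0\le i,i'<\sqrt g$. Two bundles of $\sqrt g$ equally spaced wires leave the grid. Repeat this for $p_0$ generations. Let the lengths of successive bundles decrease by a factor $4$ but stay much larger than $g|\tau|$, so that different bundles do not meet. In the end each incoming wire feeds $2^{p_0}$ outgoing wires, and each of these is fed by $g/b$ incoming ones.

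In a \emph{junction}, $g=5$ and the points are $(0,0)$, $(\pm1,0)$, $(0,\pm2)$. The tilted edges end at $(0,0)$, $(-1.1j,-0.1j)$ and $(-0.1j,-1.1j)$, $j=1,2$. The middle translate is called \emph{live}, and its tilted edges are its \emph{gates}. A gate ends at $(0,0)$, and its wire crosses no other. Every edge of the grid is loaded by one of the other four translates.

\smallskip
\emph{Collectors.} From the front balls of the $g$ tilted edges run wires of $\ell$ balls in the direction $\nu$, where $\ell$ is a fixed high power of $D$. Their tops are equally spaced along a line (in a merge) or a V (in a junction). They are the midpoints of the sides of a planar polygonal line with equal sides and turning angles at most $70^\circ$. Raise the vertices of this line in the direction $\nu$ until the half-sides have integer length and slope about $45^\circ$. The result is a zigzag resting on the tops and carrying a constant stress. At each raised vertex a spoke takes the resulting force and ends in an absorber of length $\ell^2$. All this is a \emph{collector}. A second collector is attached to the rear balls of the tilted edges in the direction $-\nu$.

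\smallskip
Collectors, the other absorbers, and the bars of Section \ref{bars} are called \emph{terminals}. All other edges are \emph{ordinary}. Ordinary edges act on a terminal only through single velocity components, its \emph{ports}.

\subsection{The stages}
Let $\mathcal S(p)$ be a drop followed by $p-1$ rings. Give \emph{depth} $0$ to the polygon of the drop and its fork, depth $j$ to the $j$-th ring and the spokes on which it rests, and depth $p$ to the last spokes.

The \emph{first smoother} is $\mathcal S(p)$ with
\[
W=\lceil\exp((\log M)^{2/3})\rceil,\qquad\theta=20/W,\qquad p=\lceil(\log M)^{1/2}\rceil,
\]
where, recursively, each loose end of depth $j$ receives $\mathcal S(p-j)$, with depths increased by $j$. It has at most $C^pW=M^{o(1)}$ outgoing wires. All have depth $p$ and carry forces $M^{o(1)}$.

The \emph{second smoother} is $\mathcal S(p)$ with $W=J^8$, $\theta=J^{-4}$ and $p=J^2$. Each loose end receives a drop with $J^4B^6$ spokes ending in absorbers of length $\lfloor\Delta/100\rfloor$, where $\Delta$ is defined below. These additions have the depth of the loose end. The outgoing spokes carry forces $\asymp J^{-8}$, and the loose ends forces $\asymp J^{-4}$.

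Starting from a site, we perform the following stages. Each ends with a filter on every outlet that it has produced.
\begin{enumerate}
\item A junction, then merges until the size $L_1$ exceeds $M^{c_1}$.
\item The first smoother, then $k$ stages consisting of a filter alone. The resulting block is a \emph{chamber}.
\item A junction, then merges until the size $L_2$ exceeds $J^{1/\eps}$. Let $r$ be the number of outlets at this point, and let $\Delta=\lfloor L_2/(rJ^8B^6)\rfloor$.
\item The second smoother. The resulting block is a \emph{module}.
\item A junction.
\end{enumerate}
Note that $L_1\le M^{2c_1}$, $L_2\le J^{2/\eps}$, and that the sizes grow doubly exponentially along the merges.

For an inlet wire $w$ of a cell, the standard stresses combine to a stress $\sigma_w\ge0$ on the ordinary edges of the cell, for a unit force entering through $w$. It puts equal forces on the two ends of any outlet. For an inlet $\pi=\{w,w'\}$, the stress $\sigma_\pi=\sigma_w+\sigma_{w'}$ leaves no force along the vectors $\chi$. Let $F_{\pi o}$ be its force on each end of the outlet $o$. Continuing in this way from cell to cell, each hexagon $a$ generates a stress $\sigma_a$ with $\sigma_a(e_a)=1$.

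We attach two numbers $\kappa,\kappa'$ to each stage. At the first junction, $\kappa=M^{-2}\ell^{-3}$ and $\kappa'=DM^{-2}$. Let $F^*=\max_\pi\sum_oF_{\pi o}^2$ and $F_*=\min_o\sum_\pi F_{\pi o}^2$ over a stage, where the live inlet of a junction is omitted from the last sum. The values for the next stage are
\begin{equation}\label{rec}
\kappa_+=\frac{\kappa}{36gF^*},\qquad\kappa'_+=\frac{8\kappa'}{F_*}.
\end{equation}
The tilt is fixed by $4\tan^2\beta=\kappa\ell$.

A merge has $F^*\le C$ and $F_*\ge cg/b$, and multiplies the number of outlets by at most $Cb$. These constants depend only on $\eps$, and the product of the numbers $b$ is at most $L^{\eps^2}$. The first smoother contributes factors $M^{o(1)}$. The second multiplies $\kappa$ and the number of outlets by $\asymp J^8$, and $\kappa'$ by $\asymp J^{16}$. The other stages contribute bounded factors. Hence at every stage
\begin{equation}\label{kap}
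\kappa\le\kappa'\le K\kappa,\qquad\kappa'\le CKM^{-2}L^{-1}.
\end{equation}
Moreover $r\le J^{0.1}$, and $\kappa\ge J^{-0.6}/L_2$ at the second smoother. After stage (5),
\begin{equation}\label{top}
J^{7.3}/L_2\le\kappa\le\kappa'\le J^{16}/L_2 .
\end{equation}

\subsection{The bars}\label{bars}
To each outlet of the last block attach a drop with $B^5$ spokes, and to each spoke a fork. These form the \emph{final cell} of the outlet. We will arrange that all coordinates of the directions of the last branches have absolute values in $[c,1/2]$. Their end balls are called \emph{joints}. Place translates of the block at the points of $\Delta\{1,\dots,N\}^d$, where $N$ is chosen in Lemma \ref{pack} and satisfies $cJ\le\log_2N\le J$.

Fix an outlet and a coordinate axis. Under a unit force on the outlet, each pair of opposite joints pushes in the two directions of the axis with equal forces $\phi\asymp B^{-5}$. We assign to the pair a class $(j,q,\calP)$. Here $0\le j\le\log_2N$, and $q2^{-j}$ is an integer in $[B,2B]$, or in $[1,2B]$ if $j=0$. The partition $\calP$ divides $\Z$ into intervals of length $2^j$ that begin at multiples of $\max(1,2^j/B)$. Let
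\[
\Psi(\delta)=\sum_{j\in\Z}2^{-j}(1-2^{-j}\delta)_+,\qquad
\gamma_{j,q}=\begin{cases}(2-j/J)\Psi(q),&q\ge B,\\ 3\Psi(q),&q<B.\end{cases}
\]
Then $\Psi(2\delta)=\Psi(\delta)/2$, $\Psi(\delta)\asymp1/\delta$, $|\Psi'(\delta)|\le C/\delta^2$ and $\int_B^{2B}\Psi=1/2$.

There are $O(JB^2)$ classes and $\asymp B^5$ pairs. So we can distribute the pairs in such a way that $\sum\phi^2$ over those with given $j,q$ is $\kappa_*\Delta q\gamma_{j,q}$, divided equally among the partitions, all up to factors $1+O(1/B)$. The normalizing constant is
\begin{equation}\label{kstar}
\kappa_*\asymp\frac1{JB^6\Delta}\asymp\frac{rJ^7}{L_2}.
\end{equation}

Consider a pair of class $(j,q,\calP)$, a row of translates along the axis, and $I\in\calP$. Run one wire through the forward-pushing joints of the translates in $I$, and another through the backward-pushing joints of those in $I+q$. The two wires face each other on parallel lines at most $L_2^{1/3}$ apart. Prolong each by three edges and then by a ramp of $K$ edges, which rises at an angle $\asymp1/B$ in a direction $\nu$ of the two extra coordinates. Join the tops of the ramps by a straight wire, adjusting the angle so that its length is an integer.

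At each of the four bends start a wire of $q\Delta$ edges. It lies in the plane of the bend, on its convex side, and is perpendicular to the wire adjoining the ramp there. If only one of $I$ and $I+q$ meets the row, omit the other ramp and let the long wire end freely after $q\Delta$ edges. The result is a \emph{bar}.

The direction $\nu$ depends only on the outlet, the axis, the pair, and the index of $I$ modulo $2B+2$. For different such data the lines $\R\nu$ make angles at least $1/K$. The ramps are high enough that, in the extra coordinates, their tops are at distance at least $1$ from all the other lines.

\begin{lemma}\label{pack}
The translations $\tau$ and the fresh vectors can be chosen so that the balls have disjoint interiors. The number of balls is at most $C_1N^dL_2$. We take $N=\lfloor(n/(C_1L_2))^{1/d}\rfloor$.
\end{lemma}

\begin{proof}
Apart from the absorbers of the second smoother, a stage adds at most $L^{1/2}$ balls to a block of size $L$, and $\sum L^{-1/2}\le C$. Those absorbers have $O(rJ^6B^6\Delta)$ balls per module. Each translate has $O(rJ^8B^5)$ joints, and the bars have $O(B\Delta)$ balls per joint. This gives the count.

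Attach the parts in rounds. A \emph{gadget} is a link, an absorber, a pair of opposite forks with the planar devices that they carry, or the forks, grids and collectors attached to the translates of one outlet. Each gadget is a packing by itself. Indeed, the fresh parts of the six branches of two opposite forks point in six different directions, the devices are narrow compared with the branches, and the fresh part of a link is a rectangle. Also, a ball at distance $\rho$ from the ends to which its gadget is attached has a fresh part of length at least $c\min(\rho,D^3)$.

We maintain the following: free ends are at least $D^2$ apart, and within distance $D^{3/2}$ of a free end there is only its own wire. Choose $\tau$ uniformly on its sphere. Rotate the fresh vectors of each gadget uniformly and independently in the subspace allowed to them, which has dimension at least $d-2$. A uniformly rotated vector of length $\rho$ comes within $\rho'$ of a given point with probability at most $(C\rho'/\rho)^{d-3}$.

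New balls within distance $D$ of their point of attachment overlap nothing, because all angles there are at least $60^\circ$. Every other overlap, and every violation of the maintained property, is an event of the above kind with $\rho'/\rho\le CD^{-1/2}$. The same holds for pairs of balls in different translates. There are at most $L^4$ pairs, so for $d\ge20/\eps$ and large $L_0$ a good choice exists. In the next stage $D$ is replaced by at most $D^{1.1}$, so the old ends still have enough room.

For the last forks, the condition on the coordinates holds with probability at least $1/2$ if $d$ is large, and we condition on it. Apply the same estimate to the points of the $d$ coordinate lines through each joint. These lines then stay at distance at least $2$ from all other balls and lines, except for the wire and the lines of the same joint, which they meet at angles of at least $60^\circ$. The block has diameter at most $\Delta/10$, so this remains true in the array.

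The ramps and the wires at the lower bends project into $\R^d$ onto separate parts of these lines. The remaining parts of the bars are separated by the extra coordinates if the lines $\R\nu$ differ, and by their projections to $\R^d$ otherwise.
\end{proof}

\subsection{Dual fields}

\begin{lemma}\label{dual}
(i) In a fork, tilted edge, grid, drop with its rings, kite, link or site, prescribe the velocities of the outgoing wires and ports, and the opening of one unmarked edge, all bounded by $1$. Then there is a field with these values, bounded by $K$ at each ball, with zero opening at the other unmarked edges.

(ii) For every unmarked edge $e$ in a block of size $L$ there is a field $\tilde u^e$ with $|\tilde u^e|\le L^C$ whose opening is $1$ at $e$ and $0$ at all other unmarked edges. It is supported in the device of $e$ and in what precedes it. If $e$ is ordinary, $\tilde u^e$ vanishes on the terminals and is orthogonal to all $\zeta_a$.

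(iii) The $h_e$ are linearly independent. There are fields $u^e$ with $\prt_{e'}u^e=\delta_{ee'}$ for all edges and $|u^e|\le n^C$. In a block of size $L$ we have $|u^e|\le ML^C$, and $|u^e|\le L^C$ for collector edges.

The exponents in $L^C$ do not depend on $c_1$ or $k$.
\end{lemma}

\begin{proof}
(i) In forks, tilted edges and grids the outgoing directions at each ball are uniformly independent, and we solve backward. In the other devices every vertex joins three coplanar wires. The only condition on their velocities is that stress times velocity satisfies Kirchhoff's law. So we need a flow with prescribed sources, and we route it along a spanning tree to the incoming wire, or to the marked edge. The same argument applies to terminals.

(ii) Apply (i) device by device toward the sites. Within a smoother, and along the $k$ filter stages, the bounds are not compounded, because virtual work expresses incoming velocities through outgoing ones. So each other stage costs a factor $K$. By the doubly exponential growth of the sizes, the product is at most $L^C$.

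(iii) By virtual work, giving a lifted ball of the hexagon $a$ a vertical velocity $\asymp M$, and correcting with (i), opens $e_a$ by $1$ and no other edge. Use these fields to correct $\tilde u^e$. A collector acts on ordinary edges with the factor $\sin\beta\le CK/M$, which cancels the factor $M$.
\end{proof}

\section{Positivity of stresses}\label{stat}

We first compute the responses of the terminals. An absorber of length $\ell$ responds to a unit force with a velocity $\asymp1/\ell$ and a positive stress decreasing linearly along its branches.

\begin{lemma}\label{coll}
Under a unit force at its $j$-th port, the $i$-th port of a collector acquires the velocity $\ell^{-1}(\delta_{ij}-1/g+\rho_{ij})$, where $|\rho_{ij}|\le1/(10g)$. The stress is at least $1/K$ on all edges.
\end{lemma}

\begin{proof}
The squared norm of the response is at most $1/\ell$. So the port velocities $v_i$ are at most $1/\ell$ and the absorber velocities at most $\ell^{-3/2}$. By minimality of the norm and Lemma \ref{dual}(i), the velocities in the zigzag and its spokes sum to at most $D^{O(1)}/\ell$, with an absolute exponent independent of the choice of $\ell$. Up to such errors, the zigzag pushes all $g$ wires with a common force $T$, and $\ell v_i=\delta_{ij}-T$. Virtual work gives $\sum v_i=O(g\ell^{-3/2})$. Hence $T=1/g+O(\ell^{-1/2})$, and both claims follow.
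\end{proof}

The next lemma is the source of the gain over exponential growth.

\begin{lemma}\label{kernel}
Fix an outlet of the last block. Let its translate at $\Delta a$ carry a load $\Lambda_a\ge0$, and let each port of the bars receive the corresponding force up to a factor $1+O(\eta)$. Let $V_a$ be the sum of the port velocities of this translate, weighted by the forces $\phi$. Put $T_a=\sum\Lambda_{a'}/|a-a'|$, summed over $a'\ne a$ in the $d$ rows through $a$. Then
\[
V_a\le\kappa\Lambda_a-c\kappa_*T_a/J .
\]
If $T_a\le CJ^{10}\Lambda_a$ for all $a$, then the port velocities at $a$ are at most $K\kappa'\Lambda_a$ in absolute value, and the stress in the bars attached at $a$ is at least $n^{-C}\Lambda_a$.
\end{lemma}

\begin{proof}
The relevant flexes of a bar are parametrized by the velocities of its long wire and of the four wires at the bends. Each of these has mass $q\Delta(1+O(1/B))$, and the bends have angles $O(1/B)$. So a unit force at a port gives the velocity $(1+O(1/B))/(q\Delta)$ to the ports on the same side, and the negative of such a number to the ports on the other side.

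Consider the coefficient of $\Lambda_{a'}$ in $V_a$, divided by $\kappa_*$, where $|a-a'|=\delta\ge1$. The fraction of partitions of scale $j$ in which $a$ and $a'$ share an interval is $(1-2^{-j}\delta)_++O(1/B)$, and it is zero if $2^j\le\delta$. Also
\[
2\sum_{i=B}^{2B}\Psi(i2^j)=2^{-j}(1+O(1/B)).
\]
The factor $2$ accounts for the two joints of a pair. So the positive terms sum to at most
\[
\bigl(2-J^{-1}\log_2\delta\bigr)\Psi(\delta)+O\bigl(1/(B\delta)\bigr).
\]
If $\delta\ge B$, take $j=\lfloor\log_2(\delta/B)\rfloor$. In every partition of this scale, the intervals of $a$ and $a'$ are joined by bars with $|q-\delta|<2^j$. These contribute $-(2-j/J)\Psi(\delta)+O(1/(B\delta))$. If $\delta<B$, the class with $j=0$ and $q=\delta$ contributes $-3\Psi(\delta)$ up to the same error. Since $\eta\le1/B$, the coefficient is at most $-\Psi(\delta)/(2J)$ in both cases. The coefficient of $\Lambda_a$ in $V_a$ is $O(\kappa_*\sum\gamma_{j,q})=O(\kappa_*\log B)$. This is less than $\kappa$ by \eqref{top} and \eqref{kstar}.

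A port velocity at $a$ is $O((\Lambda_a+T_a)/\Delta)$, which gives the second claim. Under the hypothesis, each force in an interval $I$ is at least $cJ^{-10}$ times the average force in $I$. Accelerating the $\Delta$ balls between two joints takes at most $C/B$ times this average. Hence the stress at any point of the wire through the joints is at least half the sum of the forces behind it. The inertia of the ramps is negligible, and the stress varies linearly along the remaining wires. This proves the last claim.
\end{proof}

To \emph{delete} a live block of a junction is to discard its edges, including its gates. A set $U$ is \emph{admissible} if it is obtained from all edges by deleting some live blocks and at most one outer hexagon. For a gate $e$, let $f_e$ be $h_e/\cos\beta$ without the component of the rear ball along its wire. If $e$ is deleted, the omitted component is orthogonal to all $h_{e'}$, $e'\in U$.

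A \emph{source} is a force $f=\sum t_ef_e$ with $t_e\ge0$ and $\max t_e\asymp1$. The sum is over the gates of one deleted block, whose junction remains in $U$. The source is \emph{balanced} if the two gates of each inlet have equal coefficients.

Given a stress, let $t_w$ be the force with which an inlet wire $w$ enters its cell. The \emph{load} $\Lambda_\pi$ of an inlet is the mean of its two forces, and $\Sigma=\sum_\pi\Lambda_\pi$ is the load of the cell. Given a flex $u$, let $V_\pi$ be the sum of the two velocities at $\pi$. At a deleted gate the force is $t_e$ (zero if it is not in the source) and the velocity is $\la f_e,u\ra$. In a site, the marked edges play the role of inlets.

\begin{proposition}\label{resp}
Let $u$ be the response of an admissible set $U$ to a source $f$, and let $\lambda$ be its stress.

(i) $\lambda_e\ge n^{-C}$ on $U$. If $e$ and the junction of the source lie in a block of size $L$, then $\lambda_e\ge L^{-C}$ for ordinary $e$ and $\lambda_e\ge L^{-C}/M$ otherwise. These exponents do not depend on $c_1$ or $k$.

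(ii) If the deleted block is a site and $f$ is the force exerted at its gates by one of its stresses $\sigma_a$, then $\lambda\ge(1+c)\sigma_a$ on $U$.

(iii) If $f$ is balanced then $|u|^2\le3\kappa\sum t_e^2$, with the $\kappa$ of the junction.

(iv) The velocities at the inlets of a cell are $O(M^{-2}\Sigma)$ if $f$ is balanced. The same holds if every chain of adjacent cells from the source to this cell passes through the $k$ filter stages of a chamber.

(v) Suppose that an outer hexagon $O$ was deleted, and let $\lambda'$ be the stress of the marked edge of the inner hexagon of its site. Then $-\sum_{e\in O}\sigma_O(e)\prt_eu\asymp\lambda'M^{-2}$. If the block of the source is not a site, then also $|\prt_eu|\le C\lambda'M^{-2}$ on $O$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We switch on the inertia of the ordinary parts gradually. Let $\calX$ be spanned by the velocities of the terminals, the vertical velocities in the hexagons at the lifted balls and their neighbors, and the vectors $\chi$. For $0<s\le1$ let $u$ be the flex of $U$ that maximizes
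\[
2\la f,u\ra-|\xi|^2-s|u-\xi|^2,
\]
where $\xi$ is the projection of $u$ to $\calX$. Then $f+\sum\lambda_eh_e=\xi+s(u-\xi)$ for a unique $\lambda$. The response is the case $s=1$.

The standard stresses carry $f$ to a force in $\calX$, so $\la f,u\ra$ depends only on $\xi$. Hence $u$ is the shortest flex with projection $\xi$, and $u,\lambda$ extend continuously to $s=0$.

In each cell put $\lambda^0=\sum_wt_w\sigma_w$. Consider the closed condition on $s$ that the marked edges have non-negative stress and
\begin{equation}\label{boot}
|\lambda_e-\lambda^0_e|\le\eta\lambda^0_e\quad\text{for all ordinary }e\in U.
\end{equation}
We show that it implies the corresponding strict inequalities, and that it holds at $s=0$. It then holds on $[0,1]$.

\emph{Step 2.} Assume the condition. Then all loads are non-negative. We claim that
\begin{align}
V_\pi&\le3\kappa\Lambda_\pi-\kappa\Sigma/(4g)&&\text{for all inlets},\label{down}\\
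V_\pi&\ge-\kappa'\Lambda_\pi&&\text{for all inlets that are not deleted}.\label{up}
\end{align}
For final cells, \eqref{down} follows from Lemma \ref{kernel}. In any other cell, virtual work gives $V_\pi=\sum_oF_{\pi o}V_o+T_\pi$, where $T_\pi$ is the work of $\sigma_\pi$ at the ports. We have
\[
T_\pi\le2\kappa\Lambda_\pi-\kappa\Sigma/(2g).
\]
For grids this follows from Lemma \ref{coll} and the choice of $\beta$. In the second smoother, $T_\pi\le CJ^{-6}\Lambda_\pi/(J^4B^6\Delta)\le\kappa\Lambda_\pi$. In the remaining cells $g=1$ and $T_\pi=0$. If \eqref{down} holds at the outlets then, since $\Lambda_o\le3\sum_{\pi'}F_{\pi'o}\Lambda_{\pi'}$,
\[
\sum_oF_{\pi o}\max(V_o,0)\le9\kappa_+F^*\Sigma=\kappa\Sigma/(4g).
\]
This proves \eqref{down} by descending induction. It also shows that
\begin{equation}\label{mid}
V_\pi\le3\kappa\Lambda_\pi+F_{\pi o}V_o\quad\text{whenever }V_o<0 .
\end{equation}

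For a hexagon $a$ in $U$, virtual work gives
\begin{equation}\label{hex}
-\sum_oF_{ao}V_o=\la\zeta_a,u\ra/M=(1+O(\eta))\lambda_{e_a}M^{-2}.
\end{equation}
So the marked stresses of a site are comparable, and \eqref{down} yields \eqref{up} at its outlets. Suppose that \eqref{up} holds at the inlets of a cell and $V_o<0$. By \eqref{mid}, $\Lambda_\pi\ge F_{\pi o}|V_o|/(4\kappa')$ for every inlet that is not deleted. Thus $\Lambda_o\ge F_*|V_o|/(8\kappa')$, which is \eqref{up} at $o$ by \eqref{rec}.

By \eqref{down}, \eqref{up} and \eqref{kap}, every inlet that is not deleted has $\Lambda_\pi\ge\Sigma/K$. Therefore the loads of adjacent cells agree up to a factor $K$. Likewise Lemma \ref{kernel} and \eqref{up} give $T_a\le CJ\kappa'\Lambda_a/\kappa_*\le CJ^{10}\Lambda_a$.

A site has an address, which lists the index of its translate at each stage. If two addresses differ in one entry, corresponding chains of cells from the two sites meet at that stage. If its size is $L'$, the two loads agree up to a factor $L'^C$; a stage consisting of a filter costs only a bounded factor. Any two sites in $U$ are connected by changes of single entries inside $U$. Indeed, first move off the live translates, starting from the lowest junction, then change the other entries, and finally reverse the first step. In the array, a move along a row costs a factor $KN$. Every cell is joined to a site by a descending chain, and some cell of the source has load $\ge c$.

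It follows that $\Sigma\ge L^{-C}$ in a block of size $L$ containing the junction of the source, and $\Sigma\ge n^{-C}$ everywhere. Also $\lambda^0_e\ge\Sigma/K$, except on the parallel wires of lenses, where $\lambda^0_e\ge\Sigma/(KY)$.

\emph{Step 3.} We estimate the inertia. For two opposite lenses let $v_\pm=\la\chi_\pm,u\ra/m$, and write $v_\pm=\bar v\pm z$. By virtual work in the mirror kites and the link, $|\bar v|\le C\max|V_o|\le K\kappa'\Sigma$. If $\varphi_j$ is the total axial force on the $j$-th parallel wire of one of the lenses, then
\begin{equation}\label{lens}
\sum_j\varphi_jw_j/n_j=s\bar v\pm z .
\end{equation}
By \eqref{boot} applied to the edges of this wire, $|\varphi_j|\le Kw_j\Sigma$. Hence $|z|\le K\Sigma/m$. The velocity entering a lens is $v_\pm$ plus a multiple of the sum of the velocities of its first two side wires. By virtual work, therefore,
\begin{equation}\label{inlet}
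\text{the velocities at the inlets of the cell are at most }K(\max|z|+\kappa'\Sigma).
\end{equation}
This also holds in final cells, with $z=0$, by Lemma \ref{kernel}.

Let $\upsilon$ be the largest of $\kappa'\Sigma$, the numbers $|z|$ of the cell, and the absolute velocities of its outlet wires. Then $\upsilon\le K\Sigma/m$. By Lemma \ref{dual}(i) and the minimality of $u$, the velocities in the cell outside $\calX$ and outside the lenses are at most $K\upsilon$. The parallel wires of a lens have squared norm at least $mv_\pm^2$, with equality for $v_\pm\chi_\pm$. Comparison with this field shows that the velocities in the kites, which have $KY^2$ balls, sum to at most $KY^2\upsilon$.

Pair the equation of equilibrium with the fields of Lemma \ref{dual}(i). Outside the parallel wires a cell has at most $KR$ balls. So in each device, $\lambda$ differs from the standard stress for its incoming forces by at most $KR\upsilon$, and in a kite by at most $KY^2\upsilon$. Let $t_\pm$ and $t'_\pm$ be the forces entering and leaving the two lenses. Then $\varphi_j=w_j(t_\pm-t'_\pm)+O(KY^2\upsilon)$, and the link gives $t'_+-t'_-=O(KR\upsilon)$. By \eqref{lens} and $Y^3\le R$,
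\begin{equation}\label{filt}
t'_\pm=\tfrac12(t_++t_-)+O(KR\upsilon+Km\kappa'\Sigma),\qquad 2mz=t_+-t_-+O(KR\upsilon).
\end{equation}
Since $R/m\le C\eta^2$ and $m\kappa'\le\eta^2$, all relative errors are at most $K\eta^2<\eta$. So \eqref{boot} is strict. Sites and final cells have no lenses, and the same estimate applies to them.

\emph{Step 4.} Let $s=0$. Then $\lambda=\lambda^0$, so $\lambda$ is the stress generated by $f$ plus $\sum_a\lambda_{e_a}\sigma_a$. Let $X_f$ and $X_a$ be the net forces of these stresses after the responses of the terminals are added. Virtual work gives $\la X_a,X_f+\sum_b\lambda_{e_b}X_b\ra=0$.

The proof of \eqref{down} applies to each of these stresses separately. It gives $V_\pi\le0$ at every inlet that the stress does not load. Hence $\la X_a,X_f\ra\le0$, and $\la X_a,X_b\ra\le0$ for hexagons of different sites. Two hexagons of the same site have equal marked stresses, and we treat their sum as one vector. A positive definite matrix with non-positive off-diagonal entries has a non-negative inverse. So all $\lambda_{e_a}\ge0$.

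\emph{Step 5.} Now let $s=1$. Part (i) follows from Step 2 and Lemmas \ref{coll} and \ref{kernel}. In (ii), the other four inlets of each cell of the first junction have loads at least $\Sigma/K$, so $\lambda^0\ge(1+1/K)\sigma_a$ there. Each stage loses at most a factor $1-\eta$, and $\sum\eta=O(L_0^{-\sqrt\eps/2})$ is much smaller than this $1/K$. For (iii), use $|u|^2=\la f,u\ra=\sum\Lambda_\pi V_\pi$ over the inlets of the source, and \eqref{down}.

For (iv) put $\varrho=m\max|z|/\Sigma\le K$ in cells with lenses, and $\varrho=0$ in the others. The two forces of an outlet differ by $O(KR\upsilon)$. So \eqref{filt}, \eqref{inlet} and \eqref{kap} give
\[
\varrho\le\eta\max\varrho'+CM^{-2},
\]
where $\varrho'$ ranges over the cells at most two steps away. This holds in every cell that is not entered by an unbalanced source. If $f$ is balanced, we get $\varrho\le CM^{-2}$ everywhere. In the second case of (iv), iteration gives $\varrho\le CM^{-2}+L_2L_1^{-\sqrt\eps\lfloor k/2\rfloor/2}$. We fix $k$ so large that the last term is at most $M^{-2}$, and apply \eqref{inlet}.

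Finally, $\sum_O\sigma_O(e)\prt_eu=\sum_oF_{ao}V_o$, so (v) follows from \eqref{hex} and (iv).
\end{proof}

\section{A lower bound on the number of collisions}\label{dyn}

Call a site \emph{live} if it lies in the live translate at all three junctions. Order the live sites by module, within a module by chamber, and arbitrarily within a chamber.

Fix a live site $i$. Let $U_*$ be obtained by deleting the earlier live modules, the earlier live chambers of its module, and the earlier live sites of its chamber. Deleting in addition the site $i$, its chamber, or its module gives $U_0\supset U_1\supset U_2$, respectively. The set $U_*$ of the next live site is one of these three. Write $E_s=|P_{U_s}v|$.

We will perform collisions only in $U_*$. Throughout, $y>0$ is a scale with $|P_{U_*}v|\le M^{3/2}y$. By (F1) this bound persists, and all impulses are at most $2M^{3/2}y$.

\subsection{The order of collisions}
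For $s=1$ (respectively $s=2$) and $1\le j\le p$, let $G^s_j$ consist of $U_s$ and of those edges of the chamber (module) of $i$ that have depth at least $j$ in the first (second) smoother or come after it. Then
\[
G^1_1\supset\dots\supset G^1_p\supset U_1\supset G^2_1\supset\dots\supset G^2_p\supset U_2 .
\]
We always obey the following rule: \emph{a collision outside one of these sets is performed only when that set is relaxed.}

Put $\vt_s=M^4(2\theta)^p$, with the parameters of the $s$-th smoother. Then $\vt_1$ is smaller than every power of $M^{-1}$ but larger than $1/n$, and $\vt_2$ is smaller than every power of $n^{-1}$.

\begin{lemma}\label{heat}
Suppose that $G^1_1$ is relaxed and
\begin{equation}\label{cold}
E_s\le\vt_s^{1/3}y,\qquad s=1,2 .
\end{equation}
Then \eqref{cold} persists. Once the total impulse at the gates of the chamber exceeds $y$, we have $E_s\le\vt_s^{0.9}y$. This persists too, even if an outer hexagon is then deleted from all the sets.
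\end{lemma}

\begin{proof}
Let $d_j$ be the distance from $v$ to the fields for which $G^s_j$ is relaxed. By (F2), collisions in $G^s_j$ do not increase it. An edge outside $G^s_j$ affects this set only if it has depth $j-1$ and meets a spoke at the vertex where the spoke starts. Then $|P_{G^s_j}h_e|\le\theta$. Such a collision occurs only when $d_j=0$, and for $j\ge2$ its impulse is at most $\sqrt2d_{j-1}$. Hence, for any $A\ge M^2$ and $\delta\ge0$, the bounds
\begin{equation}\label{shield}
d_j\le(2\theta)^jAy+\delta,\qquad1\le j\le p,
\end{equation}
persist. They hold initially with $A=M^2$ and $\delta=0$. So impulses at the gates are at most $\vt_sy$.

Only collisions at the gates of the chamber (module) change $E_1$ ($E_2$), and they occur when $U_1$ ($U_2$) is relaxed. By Lemma \ref{dual}, at such times
\[
E_1\le M^C\Bigl(\sum_{e\in U_1\setminus U_2}\prt_ev+E_2\Bigr),\qquad E_2\le n^C\sum_{e\in U_2}\prt_ev,
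\]
respectively. By Proposition \ref{resp}(i) and Lemma \ref{cool}, an impulse $\mu$ at a gate therefore leads to
\begin{equation}\label{kick}
E_1'\le\max\bigl(E_1-M^{-C}\mu,\,M^C(\mu+E_2)\bigr),\qquad E_2'\le\max\bigl(E_2-n^{-C}\mu,\,n^C\mu\bigr).
\end{equation}
Pair the increment of $P_{U_1}v$ with $u^e$, where $e$ is a gate of the module. By Proposition \ref{resp}(i), a total impulse $y$ at the gates of the chamber forces a total impulse at least $M^{-C}y-M^C\vt_1^{1/3}y$ at $e$. The lemma follows from \eqref{kick}.
\end{proof}

\subsection{The action of one site}
From now on $Q$ denotes any quantity bounded by $L_1^C$, with $C$ independent of $c_1$ and $k$. We choose $c_1$ so small that all such quantities below are at most $M^{1/1000}$.

Let $\Pi=I-P_{U_1}$ and $\bar h_e=\Pi h_e$. On $U_*\setminus U_1$ we have $\bar h_e=h_e$, except at the gates of the chamber. Let $\calH$ be the span of the $\bar h_e$ over the unmarked ordinary edges of $U_*\setminus U_1$, and let $X$ be the norm of the projection of $v$ to $\calH$.

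For a hexagon $a$ in $U_*\setminus U_1$, restrict $\sigma_a$ to this set and put
\[
Z_a=\sum_e\sigma_a(e)\bar h_e,\qquad y_a=\la Z_a,v\ra .
\]
The indices $+$ and $-$ refer to the inner and outer hexagon of $i$. Let $A_\pm$ be the supports of $\sigma_\pm$, and $S=G^1_1\setminus(U_1\cup A_+\cup A_-)$.

\begin{lemma}\label{facts}
(a) The vectors spanning $\calH$ satisfy $|\sum t_e\bar h_e|\ge|t|/Q$. If $v$ changes by $\delta v$, the total impulse at an edge of $U_*\setminus U_1$ is at most $QM|\delta v|$, and at most $Q|\delta v|$ at a collector edge.

(b) $Z_a=\zeta_a/M+Z'_a$, where $|Z'_a|\le1/(100M)$ and $Z'_a$ depends only on the site. We write $Z'=Z'_\pm$.

(c) $|\prt_eZ_a|\le Q/M^2$ for ordinary $e\in U_*\setminus U_1$. Also $|\la\bar h_e,\bar h_{e'}\ra|\le Q/M^2$ for $e\in A_\pm$ and $e'\in S$.

(d) $\sum_e\sigma_a(e)\prt_ev=y_a+O(QE_1)$. If the support of $\sigma_a$ is relaxed, its openings are at most $Q(|y_a|+E_1)$.

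(e) For $U=U_0$ or $U_*$,
\[
|P_Uv|\le Q\bigl(\max|\prt_ev|+M\max|y_a|+ME_1\bigr),
\]
where $e$ and $a$ range over $U\setminus U_1$.

(f) If $U_0$ is relaxed then $\la Z',P_{U_0}v\ra\le-E_0/(QM)+QE_1$.

All of this also holds with an outer hexagon of another site deleted.
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{dual}, and (d) from the definitions.

The vector $Z'_a$ consists of the forces on the collector ports and of the response of $U_1$ to a balanced source. By \eqref{rec}, $\kappa$ times the sum of the squared loads of $\sigma_a$ decreases by a factor of at least $36g$ at each stage. With Proposition \ref{resp}(iii), this bounds $|Z'_a|^2$ by a constant independent of $L_0$ times the value of $\kappa\ell^2=M^{-2}/\ell$ at the first junction. This proves (b).

By Proposition \ref{resp}(iii), the response of $U_1$ to a balanced source has norm $O(1/M)$. So by \eqref{hex} its marked stresses are bounded, and the loads in the junction of the chamber are at most $Q$. By positivity, this bound on the loads also holds for a single gate. Now Proposition \ref{resp}(iv) gives (c) at the gates. For its second claim, note that gates in $A_\pm$ and in $S$ descend from different cells of the first smoother. Any chain between them must go back through that stage. At the other edges the first claim holds because all tilts are $O(Q/M)$, and the inner products in the second are zero.

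For (e), subtract $P_{U_1}v$ from $v$ and reproduce the unmarked openings with the fields $\tilde u^e$. By virtual work, the opening still missing at $e_a$ is $y_a+O(Q\max|\prt_ev|/M+QE_1)$. Supply it with $u^{e_a}$.

For (f), let $\lambda$ be the stress of Proposition \ref{resp}(ii) on $U_0$. Then
\[
\la Z',P_{U_0}v\ra=-\sum_{e\in U_0}(\lambda_e-\sigma_+(e))\prt_ev+O(QE_1).
\]
The coefficients are non-negative. On $U_0\setminus U_1$ they are at least $1/Q$ at ordinary edges and $1/(QM)$ at collector edges. Apply (d) and (e).
\end{proof}

In the next lemma the outer hexagon supplies energy and the inner one absorbs it. Together they transmit a large total force by small impulses.

\begin{lemma}\label{push}
Suppose that $U_0$ is relaxed, \eqref{cold} holds, and
\[
E_0\le M^{0.98}y,\quad X\le M^{1/2}y,\quad -2y\le y_-\le-0.9y,\quad -y/M\le y_+\le0.1y .
\]
Let $M^{7/4}y\le\Phi\le M^{1.98}y$. There is a sequence of collisions in $A_+\cup A_-\cup G^1_1$ that changes $v$ by
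\begin{equation}\label{incr}
\mu_+Z_++\mu_-Z_-+O(QM^{1/2}y),
\end{equation}
where $\mu_-\ge0$, $\mu_+\ge\Phi/2$ and $\Phi\le\mu_++\mu_-\le2\Phi$. Its total impulse at the gates of the chamber exceeds $y$. If $U_0$ is then relaxed, the new values satisfy
\[
X'\le(1-1/Q)X+Qy,\qquad E_0'\le\max\Bigl(E_0-\frac{\Phi}{QM},\frac{Q\Phi}M\Bigr),\qquad E_0'\le E_0+\frac{\Phi}{40M}.
\]
\end{lemma}

We call the whole operation a \emph{push} of strength $\Phi$.

\begin{proof}
Fix an edge $e^*\in A_+\cap A_-$ of the site. A \emph{cycle} consists of relaxing $(A_-\setminus\{e^*\})\cup G^1_1$ and then relaxing $A_+\cup G^1_1$. We repeat cycles until the total impulses $\mu_\pm$ at $e_\pm$ sum to at least $\Phi$.

We argue up to the first time at which the total impulse in $A_+\cup A_-$ exceeds $M^{1.99}y$. Step 3 shows that this time never comes.

\emph{Step 1.} The total impulse in $S$ is at most $Qy$. Indeed, let $t$ be the vector of total impulses in $S$ and $G$ the Gram matrix of the $\bar h_e$, $e\in S$. By Lemma \ref{facts}(c) and \eqref{cold}, $\prt_ev\ge(Gt)_e-y$ on $S$. A collision at $e$ with impulse $\mu=-\prt_ev$ increases $\la t,Gt\ra$ by at most $2\mu(Gt)_e+2\mu^2\le2\mu y$. So $\la t,Gt\ra\le2y\sum t_e$, and Lemma \ref{facts}(a) gives the claim. By Lemma \ref{facts}(c), $y_\pm$ change by $o(y)$.

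\emph{Step 2.} Let $H_+\subset H\subset\calH$ be spanned by the unmarked edges of $A_+$ and of $A_+\cup A_-$. Let $\alpha_+$ and $\alpha$ be the norms of the projections of $v$ to these spaces. Let $v^\circ$ be $\Pi v$ minus its projection to $H$. The openings of $v^\circ$ vanish on $U_1$ and on the unmarked edges of $A_\pm$. At $e_\pm$ they are $y_\pm+O(Q\alpha/M^2)$.

For the first half of a cycle, add to $v^\circ$ a multiple of $\tilde u^{e^*}$, of norm at most $Qy$, that cancels the opening at $e_-$. By (F2) and Step 1, $v$ stays within $\alpha+Qy$ of the resulting point. So $\alpha$ grows by at most $Qy$ and $v$ moves by at most $2\alpha+Qy$.

At the end of this half, all openings in $A_-\setminus\{e^*\}$ are non-negative, while $\sum\sigma_-(e)\prt_ev<0$. Hence $\prt_{e^*}v<0$ and all openings in $A_-$ are at most $Q|\prt_{e^*}v|$. It follows that $\alpha\le Q(\alpha_++y)$.

At this moment $y_+\ge-Q(\alpha+y)/M$, with $\alpha$ taken at the start of the cycle, because $y_+\ge-y/M$ at the start of every cycle. So $v^\circ$ is within $Q(\alpha+y)$ of a field for which $A_+\cup U_1$ is relaxed. By (F2), $v$ moves by at most $Q(\alpha+y)$ in the second half.

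In that half, $\Pi v$ changes by a multiple of $Z_+$, a vector in $H_+$, and $O(Qy)$. By Lemma \ref{facts}(c), the component of $v$ in $H\ominus H_+$ changes by at most $Qy$. At the end $\alpha_+\le Qy$ and $y_+\ge-QE_1$, by Lemma \ref{facts}(d). Thus a cycle replaces $\alpha$ by at most $(1-1/Q)\alpha+Qy$.

\emph{Step 3.} We have $\alpha\le2M^{1/2}y$ at the ends of all half-cycles. By Lemma \ref{facts}(a), the impulses of a cycle in $A_+\cup A_-$ total at most $QM^{3/2}y$. After any number of cycles, $\Pi v$ has changed by $\mu_+Z_++\mu_-Z_-+\rho$. Here $\rho\in\calH$ lies within $Qy$ of $H$, so $|\rho|\le QM^{1/2}y$. The total impulse in $A_+\cup A_-$ is therefore at most $Q\Phi<M^{1.99}y$, as required.

Every cycle contains a collision, so by \eqref{upper} the level $\Phi$ is reached. This takes at least $M^{1/5}$ cycles, and at the end $\alpha\le Qy$. Each gate of the chamber in $A_+$ has received at least $\Phi/Q$. If $y'_\pm$ denote the final values, conservation of $|v|^2$ gives
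\[
\mu_+(y_++y'_+)+\mu_-(y_-+y'_-)=O(QMy^2).
\]
Hence $\mu_+\ge\Phi/2$, and \eqref{incr} is proved. The bounds on $E'_0$ follow from \eqref{incr}, Lemma \ref{facts}(b),(f) and Lemma \ref{cool}.

\emph{Step 4.} Up to $O(Qy)$, the cycles have replaced the $\calH$-component of $v$ by its projection to $\calH\ominus H$. Let $H_0\subset\calH$ be spanned by the edges in $U_0$.

Consider any sequence of collisions in $U_0$ that ends with $U_0$ relaxed and \eqref{cold} valid. It moves $v$ by at most $2E_0\le My$. By Lemma \ref{facts}(a),(c) and $\sin\beta\le Q/M$, it changes the $\calH$-component by a vector in $H_0$ plus $O(Qy)$. Every ordinary edge of $U_0\setminus U_1$ is loaded by a hexagon in $U_0$, and $|y_a|\le2E_0/M$ for those hexagons. So by Lemma \ref{facts}(d) the final component in $H_0$ is $O(Qy)$. Thus the sequence acts on $\calH$ as the projection to $\calH\ominus H_0$, up to $O(Qy)$.

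By Lemma \ref{facts}(a), every vector in $\calH$ has a projection to $H$ or to $H_0$ of relative length at least $1/Q$. So the product of the two projections has norm at most $1-1/Q$.
\end{proof}

\subsection{The induction}

\begin{definition}
Let $O$ be the outer hexagon of $i$. The site $i$ is \emph{ready at scale $y$} if \eqref{cold} holds, $U_*\setminus O$ is relaxed and has heat at most $M^{0.96}y$, and
\[
\sum_{e\in O}\sigma_O(e)\prt_ev=-y,\qquad\max_{e\in O}|\prt_ev|\le M^{0.4}y .
\]
\end{definition}

By Lemma \ref{facts}, a ready site has $|P_{U_*}v|\le QMy$, $X\le QM^{0.4}y$, $y_-=-y+o(y)$ and $-QE_1\le y_+\le2M^{-0.04}y$. In particular Lemma \ref{push} applies.

\begin{proposition}\label{run}
Let $t$ be the number of live sites from $i$ on that are not last in their chambers. If $i$ is ready at scale $y$, there is a sequence of at least $M^{t/6}$ collisions in $U_*$ after which $U_*$ is relaxed and \eqref{cold} holds.
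\end{proposition}

\begin{proof}
We use descending induction on $i$. Let $i'$ be the next live site and $O'$ its outer hexagon. We begin with a push of strength $M^{1.98}y$. All later pushes have strength $M^{7/4}y$, and there will be at most $M^{0.24}$ of them.

The hypotheses on $y_\pm$ then persist as long as $E_0\le M^{0.98}y$. Indeed, the numbers $\bar y_\pm=\la Z_\pm,v-P_{U_0}v\ra$ are unchanged by collisions in $U_0$, and they differ from $y_\pm$ by at most $E_0/(100M)$. By \eqref{incr}, they change by $o(y)$ in total, and a push increases $\bar y_+$ by at least $\Phi/(3M^2)$. So from the first push on, $\bar y_+\ge M^{-0.02}y/4$ and $y_+>0$.

If $i$ is the last live site, we now relax $U_*$ and are done.

\emph{Case 1: $i'$ is in the same chamber.} Push until $E_0\le QM^{3/4}y$ and $X\le Qy$. This takes at most $QM^{0.23}$ pushes. By Lemma \ref{facts}(d), the openings in $O'$ are now at most $QM^{-1/4}y$. Delete $O'$ and continue pushing. The bounds on $E_0$ and $X$ persist for the smaller sets.

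Let $U'=U_0\setminus O'$ and $\bar y'=\la Z_{O'},v-P_{U'}v\ra$. Between pushes, by Lemma \ref{facts}(d),
\[
\sum_{e\in O'}\sigma_{O'}(e)\prt_ev=\bar y'+O(QM^{-1/4}y).
\]
The vector $Z'-P_{U'}Z'$ is the response of $U'$ to the gates of $i$. By \eqref{incr} and Proposition \ref{resp}(i),(v), each push decreases $\bar y'$ by an amount between $M^{-1/4}y/Q$ and $QM^{-1/4}y$. After at most $QM^{0.05}$ pushes, the sum equals $-y'$ with $M^{-1/5}y\le y'\le2M^{-1/5}y$.

Since the deletion, $v$ has moved by at most $QM^{0.8}y$. The change of $\Pi v$ is the sum of multiples of the $Z_a$, collector impulses, and a vector in the smaller space $\calH$. By Lemma \ref{facts}(a),(c), the first two parts have ordinary openings at most $Qy$. As $X\le Qy$, the third part has norm at most $Qy$. Hence the openings in $O'$ have stayed below $Qy\le M^{0.4}y'$.

The heat of $U'$ is at most $QM^{3/4}y\le M^{0.96}y'$, and Lemma \ref{heat} gives \eqref{cold} at scale $y'$. So $i'$ is ready at scale $y'$. By Lemma \ref{facts}(e), the heat of all of $U_0$ has stayed below $QM^{0.8}y$.

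Restore $O'$ and perform the sequence given by the induction hypothesis. It takes place in $U_0$, so afterwards $E_0\le QM^{0.8}y$. Step 4 of Lemma \ref{push} gives $X\le Qy$. We can therefore repeat the round, and from now on a round takes at most $QM^{0.05}$ pushes. Perform $\lceil M^{1/6}\rceil$ rounds and then relax $U_*$.

\emph{Case 2: $i'$ is in another chamber.} Then the set $U_*$ of $i'$ is $U_s$, with $s=1$ or $2$. After the first push, $E_s\le\vt_s^{0.9}y$. Delete $O'$ and start a second push. Its hypotheses survive the deletion by Lemma \ref{facts}(a),(d).

Up to $O(\vt_s^{0.9}y)$, the openings in $O'$ are those of the response of $U_s\setminus O'$ to the impulses received at the gates since the deletion. By Proposition \ref{resp}(i),(v), an impulse $\mu$ decreases $\sum_{O'}\sigma_{O'}(e)\prt_ev$, in this sense, by at most $C\mu$. The decrease is at least $M^{-C}\mu$ if $s=1$ and $n^{-C}\mu$ if $s=2$. The individual openings change by at most a constant times as much.

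So at some moment of the push, $U_s\setminus O'$ is relaxed and the sum equals $-y'$ with $y'\asymp\vt_s^{1/2}y$. At that moment $i'$ is ready at scale $y'$, because $0.9>1/2+1/3$. Abandon the push, restore $O'$, and perform the sequence for $i'$ once.

The fields $u^e$, $e\in O'$, have norm $O(M)$. So restoring $O'$ replaces each affected distance $d_j$ by at most $CM(d_j+y')$, and likewise each of the heats $E_1,E_2$ that it affects. The collisions in $U_s$ do not increase these distances and heats. If $s=1$, the induction hypothesis also leaves $G^2_1$ relaxed and $E_2\le\vt_2^{1/3}y$. Hence the affected sets satisfy \eqref{shield} with $A=M^4$ and $\delta=CMy'$. Relax $U_*$. By \eqref{kick}, \eqref{cold} holds at the end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $e$ be the marked edge of the outer hexagon of the first live site. For $v=-u^e$ this site is ready at scale $1$. A fraction $5^{-3}$ of all sites are live, and at most half of these are last in their chambers. By Lemma \ref{pack}, the number $t$ in Proposition \ref{run} is at least $cN^dL_2\ge c'n$. Since $M\ge(\log n)^{1/4}$, there are at least $(\log n)^{c'n/24}$ collisions. Add isolated balls to make their number exactly $n$. The configuration lies in $\R^{d+2}$, and hence in every space of higher dimension.
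\end{proof}

\section{Pinned and moving billiard balls}\label{mov}

Theorem \ref{main} makes no claim about moving balls. Our proof depends on the freedom to choose the order of collisions, and an example in \cite{BD22} shows that not every order for pinned balls can be approximated by moving ones. We do not know whether identical moving balls in a fixed dimension can collide superexponentially often.

The theorem does limit the methods available for that question. An exponential upper bound for moving balls, if true, cannot be derived from the collision rule and the geometry of the contacts alone. Its proof would have to use the way in which the positions determine the order of collisions.

\section{Comparison with earlier results}\label{comp}

\begin{remark}
(i) The lower bound for pinned balls recorded in \cite{ABD23,BD22} is $n^3/27$. The examples in \cite{BI21,Qiu26} come from billiard trajectories in the tangent cone at a configuration of touching balls. Such a trajectory is also a sequence of pinned collisions, so those papers give $\calN(n,d)\ge2^{\lfloor n/2\rfloor}$ for $d\ge2$. Theorem \ref{main} shows that $\calN(n,d)^{1/n}\to\infty$ for each fixed $d\ge d_0$.

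(ii) Together with \eqref{upper}, the theorem gives, for $d\ge d_0$ and large $n$,
\[
c\,n\log\log n\le\log\calN(n,d)\le C_d\,n\log n .
\]

(iii) The exponential examples live in dimensions $2$ and $3$, whereas our $d_0$ is large and we have not computed it. We use the dimension to keep different parts of the configuration apart (Lemma \ref{pack}). Our argument does not decide whether $\calN(n,2)$ or $\calN(n,3)$ grows superexponentially.
\end{remark}

\end{document}
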